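# Overlapping cubes: elementary proofs of the Dalai–Polyanskiy bounds for the typewriter channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalai and Polyanskiy proved an upper and a lower bound on the reliability of the five-input typewriter channel. Their upper bound uses the linear programming bound for a non-integer alphabet size. We prove a strictly stronger inequality by counting overlaps of cubes, using nothing deeper than the eigenvalues of a cycle. We also give a short proof of their lower bound, based on the fact that two noise bits are the binary digits of a number in {0,1,2,3}. Both proofs are self-contained.

## 1. Introduction

Logarithms are to base 2. Let $q\ge5$ be odd. On input $x\in\mathbb Z_q^n$, the typewriter channel with crossover probability $1/2$ outputs a uniformly random point of the *cube* $x+\{0,1\}^n$. Let $P_e(M,n)$ be the least average error probability of a code with $M$ words of length $n$, and let

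$$E(R)=\limsup_{n\to\infty}-\tfrac1n\log P_e(\lceil 2^{nR}\rceil,n).$$

Write $H_a(t)=t\log(a-1)-t\log t-(1-t)\log(1-t)$, and put

$$\lambda=2\cos\frac\pi q,\qquad Q=1+\frac2\lambda,\qquad \theta=\frac qQ,\qquad R_L=\log\theta,\qquad C=\log\frac q2 .$$

Then $\sqrt2<\lambda<2$ and $2<Q\le\sqrt5$. In the main case $q=5$ we have $Q=\theta=\sqrt5$. As in [1], rates are restricted to the interval $R_L<R<C$.

### The theorems to be proved

The paper [1] has two main theorems, and we prove both.

**Theorem 1 (lower bound).** *Let $q=5$. Then $E(R)\ge C-R$. If $R\le R^*=\log5-\frac12H_2(\frac14)-\frac34$, then*

$$E(R)\ge\left(\tfrac43-H_2(\tfrac13)\right)\delta=\delta\log\tfrac43,$$

*where $\delta\in[\frac38,\frac25)$ solves $R=\log5-2\delta-\frac12H_2(2\delta)$.*

In [1] the last equation is printed with $+\frac12H_2(2\delta)$. That is a misprint, since the printed equation has no solution for $R<C$. The version above agrees with the value of $R^*$ and with the Gilbert–Varshamov distance used there.

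**Theorem 2 (upper bound).** *We have $E(R)\le E_{\rm LP1}(R)$, where $E_{\rm LP1}(R)$ is the number $e\in[0,1-1/Q]$ satisfying*

$$R=R_L+H_Q(\gamma),\qquad \gamma=\frac{(Q-1)-(Q-2)e-2\sqrt{(Q-1)e(1-e)}}{Q}. \tag{1}$$

In [1] this is stated for $q=5$, with a remark that it extends to larger odd $q$. We cover all these cases.

### Previous proofs

The proof of Theorem 2 in [1] bounds the error probability through the closest pair of codewords. It bounds their distance by Delsarte's method, using Fourier analysis on $\mathbb Z_q^n$ and Lovász's assignment [3] to reach a linear program for Krawtchouk polynomials with non-integer parameter $Q$. It then cites the construction of McEliece, Rodemich, Rumsey and Welch (MRRW) [4], its nonbinary version, and results on the zeros of these polynomials. For $q=5$, the straight-line theorem [5] then gives Corollary 1 of [1]:

$$E(R)\le\Big(1-\frac1{\sqrt5}\Big)\frac{C-R}{C-R_L},\qquad 1-\frac1{\sqrt5}\approx0.553. \tag{2}$$

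Simpler proofs of the MRRW bound are known, for example [6, 7, 8]. Adapting one would replace the last step of the argument. One would still need the reduction, a test function, and an asymptotic eigenvalue or walk estimate.

The proof of Theorem 1 in [1] computes the weight spectrum of a structured linear code by case analysis. It quotes the spectrum of Gilbert–Varshamov linear codes and then optimizes over two parameters.

As I recall it, the journal version [2] extends these methods to other parameters. It also adds a refined upper bound that combines linear programming with the distance-distribution method of [9]. I know of no simpler proofs of the two theorems, although I could not search the literature.

### What is new

We derive Theorem 2 from the following stronger statement.

**Theorem 3.** *For all integers $M\ge1$ and $1\le m\le n$,*

$$P_e(M,n)\ \ge\ \frac{2^{-m/2}}{m}\left(1-\frac{2\,\theta^m(q/2)^{n-m}}{M}\right). \tag{3}$$

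*Moreover, for $R_L<R<C$,*

$$E(R)\ \le\ \frac12\cdot\frac{C-R}{C-R_L}\ <\ E_{\rm LP1}(R). \tag{4}$$

This also improves the constant in (2) to $1/2$. The proof needs no linear program, no orthogonal polynomials and no form of the MRRW bound.

It rests on a dichotomy. If two cubes overlap heavily, the error probability is large. If no two do, then no point lies in more than $n+1$ cubes. The many small overlaps forced by Lovász's inequality can then be added up, losing only a factor $n$.

For Theorem 1, the new step is a reduction to a channel on which all pairs of distinct letters are equally confusable. This removes the weight-spectrum computation.

The minimum-distance estimate that [1] uses as an intermediate step is bypassed, not reproved. I do not claim that (4) improves the refined bound of [2].

## 2. The upper bound

Let $x_1,\dots,x_M\in\mathbb Z_q^n$ be a code, with repetitions allowed, and let $B_i=x_i+\{0,1\}^n$. An optimal decoder assigns each point of $\bigcup_i B_i$ to one cube containing it. It succeeds with probability $|\bigcup_iB_i|/(M2^n)$, so its error probability is

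$$\frac{L}{M2^n},\qquad\text{where}\quad L=\sum_i|B_i|-\Big|\bigcup_iB_i\Big|\ \ge 0. \tag{5}$$

We call $L$ the *loss* of the family of cubes.

### 2.1 The overlap lemma

**Lemma.** *Among any $M\ge2\theta^n$ cubes in $\mathbb Z_q^n$, some cube has at least $2^{n/2}/n$ of its points covered by the others.*

*Proof.* We may assume that every two of the cubes share fewer than $2^{n/2}$ points, since otherwise we are done.

*(a) No point lies in more than $n+1$ cubes.* This is Plotkin's argument [10]. Suppose $y$ lies in $N\geq1$ cubes. For each of them $y-x_i\in\{0,1\}^n$. Let $v_i$ be the corresponding $\pm1$ vector. If $v_i$ and $v_j$ agree in $k$ coordinates, then $|B_i\cap B_j|=2^k$. For $i\ne j$ this forces $k<n/2$, so $\langle v_i,v_j\rangle=2k-n\le-1$. Hence

$$0\le\Big\|\sum v_i\Big\|^2\le Nn-N(N-1),$$

and so $N\le n+1$.

*(b) The total overlap is large.* This is Lovász's argument [3]. Let $A$ be the adjacency matrix of the $q$-cycle. Its eigenvalues are $2\cos(2\pi k/q)$, and they are at least $-\lambda$ because $q$ is odd. Thus $G=(\lambda I+A)^{\otimes n}$ is positive semidefinite. The all-ones vector is an eigenvector of $G$ with eigenvalue $(\lambda+2)^n$.

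Let $f(x)=\#\{i:x_i=x\}$. The projection of $f$ onto the all-ones vector has squared norm $M^2/q^n$. Therefore

$$\sum_{i,j}G(x_i,x_j)=f^{\mathsf T}Gf\ \ge\ (\lambda+2)^n\frac{M^2}{q^n}=\lambda^n\frac{M^2}{\theta^n}\ \ge\ 2M\lambda^n .$$

The terms with $i=j$ contribute $M\lambda^n$. Also, counting coordinate by coordinate, $|B_i\cap B_j|$ is the $(x_i,x_j)$ entry of $(2I+A)^{\otimes n}$. This is at least $G(x_i,x_j)$ because $\lambda<2$. So some $i$ satisfies

$$\sum_{j\ne i}|B_i\cap B_j|\ \ge\ \lambda^n\ \ge\ 2^{n/2}.$$

By (a), this sum counts each point of $B_i$ at most $n$ times. ∎

### 2.2 Deleting and slicing

Deleting a cube lowers the loss by the number of its points covered by the others. Keep deleting the cube given by the lemma until fewer than $2\theta^n$ cubes remain. This shows that any $M$ cubes in $\mathbb Z_q^n$ satisfy

$$L\ \ge\ (M-2\theta^n)\,\frac{2^{n/2}}n. \tag{6}$$

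The inequality holds trivially when $0\le M<2\theta^n$.

Now cut $\mathbb Z_q^n$ into $q^{n-m}$ slices by fixing the first $n-m$ coordinates. (This is the idea behind the straight-line bound [5].) Each cube meets exactly $2^{n-m}$ slices, each in an $m$-dimensional cube. The loss is the sum of the losses in the slices. Applying (6) in every slice and summing gives

$$L\ \ge\ \big(M2^{n-m}-2\theta^mq^{n-m}\big)\frac{2^{m/2}}m .$$

Dividing by $M2^n$ and using (5) proves (3).

Next fix $\mu$ with $\frac{C-R}{C-R_L}<\mu<1$, and take $m=\lceil\mu n\rceil$ and $M=\lceil2^{nR}\rceil$. Since $\mu R_L+(1-\mu)C<R$, the bracket in (3) tends to $1$. Hence $E(R)\le\mu/2$. Letting $\mu$ decrease to $\frac{C-R}{C-R_L}$ proves the first inequality in (4).

### 2.3 The line lies below the curve

Put $p=1-1/Q$, so that $\frac12<p<0.6$, and let $e=E_{\rm LP1}(R)\in[0,p]$. The number $\gamma$ in (1) satisfies

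$$\sqrt\gamma=\sqrt{p(1-e)}-\sqrt{(1-p)e}=\frac{p-e}{\sqrt{p(1-e)}+\sqrt{(1-p)e}} .$$

The denominator is at most $1$ by Cauchy–Schwarz, so $(p-e)^2\le\gamma\le p$.

The function $H_Q$ increases on $[0,p]$. On $[0,\frac12]$ we have $H_Q(t)\ge H_2(t)\ge2t$, by concavity of $H_2$. Using $(p-e)^2<\frac12$ and then $(a+b)^2\ge4ab$, we get

$$R-R_L=H_Q(\gamma)\ \ge\ 2(p-e)^2\ \ge\ 8\big(p-\tfrac12\big)\big(\tfrac12-e\big)=(4p-2)(1-2e).$$

By strict convexity, $-\log(1-t)<2t$ for $0<t<\frac12$. Taking $t=2p-1$ gives

$$C-R_L=\log(Q/2)<4p-2 .$$

Together these yield

$$\frac{R-R_L}{C-R_L}>\frac{R-R_L}{4p-2}\ge1-2e,$$

which rearranges to $e>\frac12\cdot\frac{C-R}{C-R_L}$. This proves Theorem 3, and hence Theorem 2 and (2). ∎

## 3. The lower bound

Let $q=5$ and $n=2m$. Even lengths suffice, because $E$ is defined by a limit superior.

### 3.1 Reading the noise in binary

Define the linear map

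$$\sigma:\mathbb Z_5^m\times\mathbb Z_5^m\to\mathbb Z_5^m,\qquad \sigma(a,b)=a+2b .$$

It maps the noise set $\{0,1\}^{2m}$ bijectively onto $T=\{0,1,2,3\}^m$. Each of its fibres has $5^m$ points.

Given $u_1,\dots,u_K\in\mathbb Z_5^m$, form a code of $5^mK$ words by listing the fibres $\sigma^{-1}(u_i)$. As in [1], these are cosets of a power of Shannon's zero-error code [11].

Suppose $x\in\sigma^{-1}(u_i)$ is sent and $y=x+z$ is received. Then $\sigma(y)=u_i+\sigma(z)$ is uniform on $u_i+T$. If it lies in no $u_j+T$ with $j\ne i$, the receiver learns $i$, then $\sigma(z)$, then $z$, and so $x$.

Two distinct translates of $\{0,1,2,3\}$ in $\mathbb Z_5$ share exactly three points. By the union bound, the error probability for $x$ is therefore at most

$$\sum_{j\ne i}(3/4)^{d(u_i,u_j)}, \tag{7}$$

where $d$ is the ordinary Hamming distance.

### 3.2 Choosing the $u_i$

We use Gallager's expurgation argument [12]. Fix $0<s\le1$ and put $\beta=\frac15\big(1+4(3/4)^s\big)$. Draw $2K$ independent uniform words $u_i$, and let

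$$S_i=\sum_{j\ne i}(3/4)^{s\,d(u_i,u_j)} .$$

Each term has mean $\beta^m$, so some outcome has $\sum_iS_i\le4K^2\beta^m$. Keep the $K$ words with the smallest $S_i$. Each of them has $S_i\le4K\beta^m$. Since $s\le1$, the sum (7) is at most $S_i^{1/s}\le(4K\beta^m)^{1/s}$.

This bound holds for every codeword. We may therefore take $K=\lceil2^{2mR}5^{-m}\rceil$ and discard surplus codewords. Letting $m\to\infty$ gives

$$E(R)\ \ge\ \frac1s\Big(\log5-R-\tfrac12\log\big(1+4(3/4)^s\big)\Big)\qquad(0<s\le1). \tag{8}$$

Taking $s=1$ gives $E(R)\ge C-R$.

For $R\le R^*$, put $t=2\delta\in[\frac34,\frac45)$, so that $\log5-R=t+\frac12H_2(t)$. Since $\frac t{1-t}\in[3,4)$, there is an $s\in(0,1]$ with $4(3/4)^s=\frac t{1-t}$. For this $s$, (8) reads

$$E(R)\ \ge\ \frac{2t+H_2(t)+\log(1-t)}{2s}=\frac t{2s}\log\frac{4(1-t)}t=\delta\log\frac43 .$$

This proves Theorem 1. ∎

Section 2 bounds the average error from below, and Section 3 bounds the maximal error from above. Both theorems therefore hold under either error criterion.

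## References

References other than [1] are cited from memory. They are given for credit and comparison, and no proof above depends on them.

1. M. Dalai and Y. Polyanskiy, *Bounds on the reliability of a typewriter channel*, arXiv:1607.05064, 2016.
2. M. Dalai and Y. Polyanskiy, *Bounds on the reliability function of typewriter channels*, IEEE Trans. Inform. Theory, 2018.
3. L. Lovász, *On the Shannon capacity of a graph*, IEEE Trans. Inform. Theory, 1979.
4. R. McEliece, E. Rodemich, H. Rumsey and L. Welch, *New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities*, IEEE Trans. Inform. Theory, 1977.
5. C. Shannon, R. Gallager and E. Berlekamp, *Lower bounds to error probability for coding on discrete memoryless channels I, II*, Information and Control, 1967.
6. A. Barg and D. Nogin, *Spectral approach to linear programming bounds on codes*, Probl. Inform. Transm., 2006.
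7. M. Navon and A. Samorodnitsky, *Linear programming bounds for codes via a covering argument*, Discrete Comput. Geom., 2009.
8. N. Linial and E. Loyfer, *An elementary proof of the first LP bound on the rate of binary codes*, preprint, 2023.
9. A. Barg and A. McGregor, *Distance distribution of binary codes and the error probability of decoding*, IEEE Trans. Inform. Theory, 2005.
10. M. Plotkin, *Binary codes with specified minimum distance*, IRE Trans. Inform. Theory, 1960.
11. C. Shannon, *The zero error capacity of a noisy channel*, IRE Trans. Inform. Theory, 1956.
12. R. Gallager, *A simple derivation of the coding theorem and some applications*, IEEE Trans. Inform. Theory, 1965.
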